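\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cleveref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the long-time continuum limit\\ for twisted Schr\"odinger lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Choi's theorem that the twisted discrete nonlinear Schr\"odinger equation approximates its magnetic continuum limit with an error growing polynomially in time. The proof covers every regularity $s>0$ at the sharp spatial rate, for defocusing data and for focusing data of small mass. An approximate normal form, estimated term by term in absolute value, controls the Sobolev norms of the lattice solution. One telescoping sum then bounds the error. The only facts used about the continuum equation are its well-posedness and the existence of Birkhoff coordinates at integer regularity.
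\end{abstract}

\section{Introduction}

How long does a nearest-neighbor lattice remain an accurate model of the magnetic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
i\partial_tu=-(\partial_x-ia(t))^2u+\mu|u|^2u,\qquad u(0)=u_0\in H^s(\T),
\end{equation}
where $\mu=\pm1$ and $a\in L^\infty(\R;\R)$? On a mesh of size $h$, Gr\"onwall's inequality reaches times of order $|\log h|$. Choi \cite{Choi} recently reached a negative power of $h$, in the defocusing case $\mu=1$ and for small mass in the focusing case $\mu=-1$. The purpose of this note is to simplify the proof.

In the notation of \Cref{sec:framework}, the lattice equation is
\begin{equation}\label{eq:dnls}
i\partial_tu_h=-\Delta_{h,a(t)}u_h+\mu P_\chi\bigl(|P_\chi u_h|^2P_\chi u_h\bigr),\qquad u_h(0)=P_\chi\Pi_hu_0,
\end{equation}
with
\[
\Delta_{h,a}f(x)=h^{-2}\bigl(e^{-iha}f(x+h)-2f(x)+e^{iha}f(x-h)\bigr).
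\]
If $s\ge1$, then $P_\chi$ is the identity and we put $h_0=1$. If $0<s<1$, then $P_\chi$ is the Fourier projection $P_h$ onto $E_h=\{k\in\Z:|hk|\le\Lambda\pi\}$, where $0<\Lambda<\frac12$ is fixed, and we put
\[
h_0=\min\Bigl\{1,\frac{\pi(1/2-\Lambda)}{2\jb{|a|_\infty}}\Bigr\},\qquad |a|_\infty=\|a\|_{L^\infty}.
\]
The error is $e_h=\mathcal S_hu_h-u$, where $\mathcal S_h$ is trigonometric interpolation.

\begin{theorem}\label{thm:main}
There is an absolute constant $\epsilon_*\in(0,\sqrt\pi]$ with the following property. Let $s,R>0$ and $\|u_0\|_{H^s}\le R$. If $\mu=-1$, assume also that $\|u_0\|_{L^2}\le\epsilon_*$. Then
\[
\|e_h(t)\|_{H^\rho}\le Ch^{\gamma_{s,\rho}}\jb{t}^p,\qquad \gamma_{s,\rho}=\min\Bigl\{2,\frac{s-\rho}{2}\Bigr\},
\]
for all $0\le\rho<s$, all $t\in\R$ and all admissible $h\le h_0$. Here $p$ depends only on $s$, and $C$ depends only on $s,R,|a|_\infty$ and, when $s<1$, on $\Lambda$.
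\end{theorem}

This is \cite[Theorem 1.1]{Choi}, with the constant $c$ in the restriction $h\le ch_0$ there equal to $1$. We do not optimize $p$, and our value is larger than the explicit exponents in \cite[Section 6]{Choi}. The same paper shows that $\gamma_{s,\rho}$ is sharp and that the estimate fails for large focusing data. We do not revisit those two results.

Lattices such as \eqref{eq:dnls} describe light in a twisted ring of optical fibers \cite{Longhi}. For the discrete NLS, weak continuum limits were obtained in \cite{KLS} and strong ones in \cite{HY,HKNY}. Fourier filtering as a way to restore dispersion is developed in \cite{IZ}. Modified energies give polynomial bounds on discrete Sobolev norms in \cite{Bernier,Chauleur}; see \cite{Bourgain96,Sohinger} for Sobolev growth in the continuum. Slow error growth for integrable systems is classical in finite dimensions \cite[Chapter X]{HLW}, and \cite{FW} derives it for Strang splitting of the periodic NLS from Birkhoff coordinates.

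We keep the basic plan of \cite{Choi}: integrability controls the propagation of errors, and a modified energy controls the regularity of the lattice solution. Three changes shorten the argument.

First, the modified energy needs little precision. A remainder carrying any positive power of $h$ is harmless, whatever its degree in the solution, because the desired bound is trivial once $t$ exceeds a small power of $h^{-1}$. We may therefore leave the lattice resonances uncancelled and estimate Fourier sums in absolute value. This removes the special weight, the divisor analysis at these resonances, and the kernel and mixed-norm estimates of \cite[Section 5]{Choi}.

Second, the two flows are compared only over short steps that start from the same datum, and the step may shrink polynomially with $t$. One telescoping sum then replaces the three nonlinear comparison arguments of \cite[Section 6]{Choi}. Below $H^1$, a step needs only an $L^4$ estimate for free lattice waves. Neither discrete Bourgain spaces nor the fractional Leibniz rule is required.

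Third, we ask less of integrability. We do not use the Birkhoff map at fractional regularity, its smoothing property, or the analyticity of the frequencies \cite{KST1,KST2}. Nor do we use the Sobolev bounds for $u$ from \cite{KST2,KVZ}, since the bound we need is inherited from the lattice. Our two external inputs are \Cref{thm:wp,thm:birkhoff}, both of which are also inputs to \cite{Choi}. No lemma of \cite{Choi} is assumed, and the ideas borrowed from it are identified where they occur.

\Cref{sec:framework} fixes notation. \Cref{sec:filter} proves the $L^4$ estimate, \Cref{sec:birkhoff} the stability of the continuum flow, and \Cref{sec:energy} the Sobolev bound on the lattice. \Cref{sec:proof} combines them.

\section{Analytic framework}\label{sec:framework}

Let $\T=\R/2\pi\Z$, $\widehat f(k)=\frac1{2\pi}\int_\T fe^{-ikx}dx$ and $\|f\|_{H^r}=\|\jb{k}^r\widehat f\|_{\ell^2}$, where $\jb{k}=(1+k^2)^{1/2}$. The admissible mesh sizes are $h=\pi/M$ with $M\in\mathbb N$. The lattice is $\T_h=h\Z/2\pi\Z$, and its frequency set is $\T_h^*=\{-M,\dots,M-1\}$. For $x\in\T_h$, $\Pi_hf(x)$ is the mean of $f$ over $[x-\frac h2,x+\frac h2]$. For $g$ on $\T_h$, $\mathcal S_hg$ is the trigonometric polynomial with frequencies in $\T_h^*$ that agrees with $g$ on $\T_h$. We write $\mathcal I_hf=\mathcal S_h(f|_{\T_h})$ and $\cN(f)=\mu|f|^2f$.

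From now on $u_0$ and $h$ are as in \Cref{thm:main}, and constants may depend on the same quantities as $C$. The substitution $(u(x,t),a(t))\mapsto(\overline{u(-x,-t)},a(-t))$ preserves both equations and commutes with $\Pi_h$, $P_\chi$ and $\mathcal S_h$. We therefore consider only $t\ge0$.

\begin{lemma}\label{lem:approx}
For $0\le\rho\le s$ we have $\|\mathcal S_hP_\chi\Pi_hf-f\|_{H^\rho}\lesssim h^{\gamma_{s,\rho}}\|f\|_{H^s}$. If $s\ge1$, the same bound holds for $\mathcal I_hf-f$.
\end{lemma}

\begin{proof}
Both operators have the form
\[
f\mapsto\sum_{k\in E}e^{ikx}\sum_{\ell\in\Z}\varphi(k+2M\ell)\widehat f(k+2M\ell),
\]
where $E$ is $E_h$ or $\T_h^*$, and $\varphi(k)$ is $\frac{\sin(hk/2)}{hk/2}$ for the first operator and $1$ for the second. The terms with $\ell=0$ differ from $f$ by a multiplier of size $O(\min\{1,h^2k^2\})=O(|hk|^{\gamma_{s,\rho}})$. For $\ell\ne0$ we have $|k+2M\ell|\ge M|\ell|$, and in both cases $|\varphi(k+2M\ell)|\jb{k+2M\ell}^{-s}\lesssim h^s/|\ell|$. By Cauchy--Schwarz in $\ell$ and $\jb{k}\lesssim h^{-1}$, these terms contribute $O(h^{s-\rho}\|f\|_{H^s})$.
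\end{proof}

The symbol of $-\Delta_{h,a}$ satisfies
\begin{equation}\label{eq:symbol}
\omega_{h,a}(k)=\frac4{h^2}\sin^2\frac{h(k-a)}2,\qquad |\omega_{h,a(t)}(k)-(k-a(t))^2|\lesssim h^2\jb{k}^4.
\end{equation}
Let $S_h(t,\tau)$ and $S(t,\tau)$ be the linear propagators of \eqref{eq:dnls} and \eqref{eq:nls}, viewed as unitary Fourier multipliers on each $H^r$.

The finite system \eqref{eq:dnls} conserves mass, so it has a global, locally absolutely continuous solution. Its interpolant $U=\mathcal S_hu_h$ solves
\begin{equation}\label{eq:U}
i\partial_tU=-\Delta_{h,a(t)}U+Q_h\cN(U),\qquad
Q_h=\begin{cases}P_h,&s<1,\\ \mathcal I_h,&s\ge1.\end{cases}
\end{equation}
Indeed, for $s<1$ we have $U=P_hU$, and four frequencies in $E_h$ cannot alias because $4\Lambda M<2M$. By \Cref{lem:approx} and mass conservation,
\begin{equation}\label{eq:mass}
\|U(0)\|_{H^s}\lesssim1,\qquad \|U(t)\|_{L^2}\lesssim1,\qquad \|U(t)\|_{H^s}\lesssim h^{-s}.
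\end{equation}

Let $\Phi_t$ be the flow of \eqref{eq:nls} with $a=0$. We use its standard well-posedness theory in the following form, with derivatives taken over $\R$.

\begin{theorem}[Bourgain \cite{Bourgain93}; see also \cite{ET}]\label{thm:wp}
For each integer $n\ge0$, $\Phi_t$ is a global flow on $H^n$ that conserves the $L^2$ norm. The maps $\Phi_t$, $0\le t\le1$, are $C^1$ on $H^n$ and uniformly Lipschitz on its bounded sets. Moreover,
\[
\|\Phi_tf\|_{L^4([0,1]\times\T)}\le C,\qquad \sup_{0\le t\le1}\|\Phi_tf\|_{H^n}\le C\|f\|_{H^n},
\]
where $C$ depends only on $n$ and on an upper bound for $\|f\|_{L^2}$.
\end{theorem}

For general $a$, the flow of \eqref{eq:nls} from time $\tau$ to time $t$ is
\begin{equation}\label{eq:gauge}
\Phi_a(t,\tau)=\mathcal G(t)^{-1}\Phi_{t-\tau}\mathcal G(\tau),\qquad
\mathcal G(t)f(x)=e^{i\int_0^ta^2}f\Bigl(x-2\int_0^ta\Bigr).
\end{equation}
Since $\mathcal G(t)$ preserves all Lebesgue and Sobolev norms, \Cref{thm:wp} applies equally to $\Phi_a(t,\tau)$ for $0\le t-\tau\le1$.

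\section{Fourier filtering and the \texorpdfstring{$L^4$}{L4} estimate}\label{sec:filter}

In this section $0<s<1$. Spacetime norms are taken over $I\times\T$, where $I=[t_0,t_1]$ and $0<|I|\le1$.

\begin{proposition}\label{prop:strichartz}
If $W=P_hW$ solves $i\partial_tW=-\Delta_{h,a(t)}W+P_h(G_1+G_2)$ on $I$, then
\begin{equation}\label{eq:strichartz}
\|W\|_{L^\infty L^2}+|I|^{-1/8}\|W\|_{L^4}\lesssim\|W(t_0)\|_{L^2}+\|G_1\|_{L^1L^2}+|I|^{1/8}\|G_2\|_{L^{4/3}}.
\end{equation}
Moreover, $\|U\|_{L^4}\lesssim1$.
\end{proposition}

For free waves we follow Zygmund \cite{Zygmund}, using the change of time variable from \cite[Section 3]{Choi}.

\begin{lemma}\label{lem:free}
If $f=P_hf$, then $\|S_h(\cdot,t_0)f\|_{L^4}\lesssim|I|^{1/8}\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
Fix $\xi\in E_h+E_h$. For $k$ with $k,\xi-k\in E_h$, put $c_k=\widehat f(k)\widehat f(\xi-k)$, $r_k=|k-\frac\xi2|$ and $\lambda_k=4h^{-2}\cos(hr_k)$. Then
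\[
\omega_{h,a(t)}(k)+\omega_{h,a(t)}(\xi-k)=4h^{-2}-\lambda_k\vartheta'(t),\qquad
\vartheta(t)=\int_{t_0}^t\cos\bigl(h(\tfrac\xi2-a(\tau))\bigr)d\tau.
\]
Hence the $\xi$th Fourier coefficient of $(S_h(t,t_0)f)^2$ has modulus $|\sum_kc_ke^{i\lambda_k\vartheta(t)}|$. Since $h\le h_0$, we have $|h(\frac\xi2-a)|\le\frac\pi4+\frac{\Lambda\pi}2<\frac\pi2$, so $1\lesssim\vartheta'\le1$. Since $hr_k\le\frac\pi2$, we also have $|\lambda_k-\lambda_l|\gtrsim|r_k^2-r_l^2|\ge(r_k-r_l)^2$. For fixed $k$, the integer $r_k-r_l$ takes each value at most twice. Changing variables to $\vartheta$ and expanding the square gives
\[
\int_I\Bigl|\sum_kc_ke^{i\lambda_k\vartheta(t)}\Bigr|^2dt
\lesssim\sum_{k,l}|c_kc_l|\min\{|I|,(r_k-r_l)^{-2}\}\lesssim|I|^{1/2}\sum_k|c_k|^2.
\]
Now sum over $\xi$ and use Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of \Cref{prop:strichartz}]
In Duhamel's formula, $W(t_0)$ and $G_1$ are handled by \Cref{lem:free} and Minkowski's inequality. For each interval $J\subseteq I$, the dual of the lemma reads
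\[
\Bigl\|\int_JS_h(t_0,\tau)P_hG_2(\tau)\,d\tau\Bigr\|_{L^2}\lesssim|J|^{1/8}\|G_2\|_{L^{4/3}(J\times\T)},
\]
which bounds the contribution of $G_2$ in $L^\infty L^2$. For the $L^4$ norm we decompose as in \cite{CK}. The region $\{(\tau,t)\in I^2:\tau<t\}$ is tiled by the squares $J_-\times J_+$, where $J_\mp$ are the left and right halves of a dyadic subinterval $J$ of $I$. By the lemma and its dual, each square gives an operator $L^{4/3}\to L^4$ of norm $O(|J|^{1/4})$. The intervals of length $2^{-j}|I|$ are disjoint and $\ell^{4/3}\subset\ell^4$, so together they give an operator of norm $O(2^{-j/4}|I|^{1/4})$. Summing over $j\ge0$ proves \eqref{eq:strichartz}.

By \eqref{eq:mass} and \eqref{eq:strichartz}, the continuous function $y(t)=\|U\|_{L^4([t_0,t]\times\T)}$ satisfies $y\lesssim(t-t_0)^{1/8}+(t-t_0)^{1/4}y^3$. It starts at $0$, so it stays below $1$ for a time bounded below independently of $t_0$ and $h$. Boundedly many such intervals cover $I$.
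\end{proof}

\section{Birkhoff coordinates and Lipschitz stability}\label{sec:birkhoff}

Continuum solutions near $u$ separate at most linearly in time.

\begin{proposition}\label{prop:stability}
Let $n$ be an integer with $0\le n<s$. There is $\epsilon=\epsilon(s,R)>0$ such that, if $0\le\tau\le t$ and $f,g$ lie in the open $H^n$ ball of radius $\epsilon$ about $u(\tau)$, then
\[
\|\Phi_a(t,\tau)f-\Phi_a(t,\tau)g\|_{H^\rho}\lesssim\jb{t-\tau}\|f-g\|_{H^\rho},\qquad0\le\rho\le n.
\]
\end{proposition}

Let $\mathfrak h^n$ be the space of complex sequences with norm $\|\jb{k}^nz_k\|_{\ell^2(\Z)}$. The next result is the main theorem of \cite{GK} for $\mu=1$ (restated in \cite[Theorem 1.1]{KM}), and \cite[Theorem 1.1]{KLTZ} for $\mu=-1$. We have rescaled the equation and, for $\mu=-1$, shrunk the image of the chart to a ball.

\begin{theorem}[Birkhoff coordinates]\label{thm:birkhoff}
There are open neighborhoods $\mathcal W\subseteq L^2$ and $\mathcal O\subseteq\mathfrak h^0$ of zero and a map $\cB:\mathcal W\to\mathcal O$ that restricts to a $C^1$ diffeomorphism $\mathcal W\cap H^n\to\mathcal O\cap\mathfrak h^n$ for every integer $n\ge0$. For $\mu=1$ both neighborhoods are the whole space, and for $\mu=-1$ the set $\mathcal O$ is a ball about zero. The map is canonical, and the NLS Hamiltonian is a function of the moduli of the coordinates. Thus, for each $f\in\mathcal W\cap H^1$, there are real numbers $\nu_k(f)$ such that
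\begin{equation}\label{eq:rotation}
\Phi_tf=\cB^{-1}\bigl((e^{-it\nu_k(f)}\cB(f)_k)_{k\in\Z}\bigr),\qquad t\in\R.
\end{equation}
\end{theorem}

We fix $\epsilon_*\in(0,\sqrt\pi]$ so that, for $\mu=-1$, the closed $L^2$ ball of radius $\epsilon_*$ lies in $\mathcal W$. The proof below is a finite-difference form of the reduction to the time-one map that \cite[Section 4]{Choi} applies to the $L^2$ tangent flow. The compact set $\Theta$ also comes from there.

\begin{proof}[Proof of \Cref{prop:stability}]
By \eqref{eq:gauge} we may take $a=0$. The data allowed in \Cref{thm:main} form a compact subset $\mathcal K$ of $\mathcal W\cap H^n$. Let $\Theta\subset\mathcal O\cap\mathfrak h^n$ consist of all coordinatewise rotations of points of $\cB(\mathcal K)$. It is compact, being a continuous image of $\cB(\mathcal K)\times(S^1)^\Z$. The compact set $\cB^{-1}(\Theta)$ contains the orbit of $u$. This follows from \eqref{eq:rotation} if $u_0\in H^1$, and in general by Fourier truncation of $u_0$.

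A locally Lipschitz map is Lipschitz on some neighborhood of any compact subset of its open domain. Choose $\delta>0$ so that $\cB^{-1}$ and $\cB$ are Lipschitz on the $\delta$-neighborhoods of $\Theta$ in $\mathfrak h^n$ and of $\cB^{-1}(\Theta)$ in $H^n$, respectively. The first neighborhood is invariant under rotations. If $\epsilon$ is small, the second contains $f,g,\Phi_1f,\Phi_1g$ by \Cref{thm:wp}, and the first contains $\cB f,\cB g$.

For $z,w\in\mathbb C$, $|\xi|=|\zeta|=1$ and an integer $j\ge0$,
\[
|\xi^jz-\zeta^jw|\le|z-w|+j|\xi-\zeta||w|\le(1+j)|z-w|+j|\xi z-\zeta w|.
\]
By density we may assume $f,g\in H^1$. Applying this inequality to each coordinate in \eqref{eq:rotation} gives
\[
\|\Phi_jf-\Phi_jg\|_{H^n}\lesssim(1+j)\|\cB f-\cB g\|_{\mathfrak h^n}+j\|\cB\Phi_1f-\cB\Phi_1g\|_{\mathfrak h^n}\lesssim\jb{j}\|f-g\|_{H^n}.
\]
The points $\Phi_jf$ and $\Phi_jg$ stay in a fixed bounded subset of $H^n$, so \Cref{thm:wp} extends the estimate to noninteger times. This settles $\rho=n$.

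The same argument applies with $0$ in place of $n$. After decreasing $\epsilon$, the derivative of $\Phi_{t-\tau}$ at each point of the ball therefore has norm $O(\jb{t-\tau})$ on both $H^0$ and $H^n$. By interpolation the same holds on $H^\rho$, and we integrate along the segment from $f$ to $g$.
\end{proof}

\section{A modified energy and polynomial Sobolev growth}\label{sec:energy}

This section uses neither integrability nor smallness of the mass.

\begin{proposition}\label{prop:growth}
There is $\kappa=\kappa(s)>0$ such that $\|U(t)\|_{H^s}\lesssim\jb{t}^\kappa$.
\end{proposition}

As in \cite{Bernier,Choi}, we add to the squared Sobolev norm a quartic correction built from the untwisted dispersion relation. Put $Y=1+\|U\|_{H^s}$, so that $\|U\|_{H^r}\lesssim Y^{r/s}$ for $0\le r\le s$ by \eqref{eq:mass}. Let $z_k$ and $F_k$ be the Fourier coefficients of $U$ and $Q_h\cN(U)$. Then $i\dot z_k=\omega_{h,a(t)}(k)z_k+F_k$.

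Let $\cV$ be the set of $(k_1,k_2,k_3,k_4)$ with $k_1+k_3\equiv k_2+k_4\pmod{2M}$, where the $k_j$ lie in $E_h$ if $s<1$ and in $\T_h^*$ if $s\ge1$. On $\cV$ define $\alpha,\beta,\sigma\in\T_h^*$ by
\begin{equation}\label{eq:pairs}
\alpha\equiv k_2-k_1\equiv k_3-k_4,\qquad \beta\equiv k_4-k_1\equiv k_3-k_2,\qquad \sigma\equiv k_1+k_3\equiv k_2+k_4.
\end{equation}
For $s<1$ all these congruences are equalities. Put $Z=z_{k_1}\overline{z_{k_2}}z_{k_3}\overline{z_{k_4}}$ and, for $q:\R\to\R$,
\[
Dq=q(k_1)-q(k_1+\alpha)+q(k_1+\alpha+\beta)-q(k_1+\beta).
\]
This equals $q(k_1)-q(k_2)+q(k_3)-q(k_4)$ if $s<1$ or if $q$ is $2M$-periodic. The addition formulas give
\begin{equation}\label{eq:factor}
D\omega_{h,a}=\frac8{h^2}\sin\frac{h\alpha}2\,\sin\frac{h\beta}2\,\cos(\theta-ha),\qquad
\theta=h\Bigl(k_1+\frac{\alpha+\beta}2\Bigr)\equiv\frac{h\sigma}2\pmod\pi.
\end{equation}
The factor in front of the cosine has modulus comparable to $|\alpha\beta|$. Choose
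\[
(q,m)=\begin{cases}
\bigl(|k|^{2s},\ Dq/D\omega_{h,0}\bigr),&s<1,\\
\bigl(\omega_{h,0},\ 1\bigr),&s=1,\\
\bigl(\omega_{h,0}^s,\ \cos^2\theta\,Dq/D\omega_{h,0}\bigr),&s>1,
\end{cases}
\]
where a quotient with vanishing denominator is read as $0$. The factor $\cos^2\theta$ switches the correction off at the lattice resonances $\cos\theta=0$. In all cases $q(k)\simeq|k|^{2s}$ on $\T_h^*$. The modified energy is
\[
\mathcal E=\sum_kq(k)|z_k|^2+\frac\mu2\sum_\cV m\Re Z.
\]
The first sum has derivative $2\mu\sum_\cV q(k_4)\Im Z=-\frac\mu2\sum_\cV Dq\Im Z$, by symmetry. Also $\dot Z=-i(D\omega_{h,a(t)})Z+Z^\sharp$, where $Z^\sharp$ is the sum of the four products obtained from $Z$ by replacing one $z_{k_j}$ with $-iF_{k_j}$. Thus, for almost every $t$,
\begin{equation}\label{eq:energy}
\dot{\mathcal E}=\frac\mu2\sum_\cV m\Re Z^\sharp+\frac\mu2\sum_\cV\mathcal R\Im Z,\qquad \mathcal R=m\,D\omega_{h,a(t)}-Dq.
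\end{equation}

\subsection{Multilinear estimates}

\begin{lemma}\label{lem:multilinear}
Let $\eta=\min\{s,\frac12,\frac1s\}$. Put $b=\|U\|_{L^3(\T)}^3$ if $s<1$, $b=0$ if $s=1$, and $b=\|U\|_{H^1}$ if $s>1$. Then
\[
\sum_\cV|mZ|\lesssim Y^{2-\eta},\qquad
\Bigl|\sum_\cV m\Re Z^\sharp\Bigr|\lesssim bY^{2-\eta},\qquad
\sum_\cV|\mathcal RZ|\lesssim h^\eta Y^4.
\]
\end{lemma}

\begin{proof}
Let $K$ be the largest and $L$ the third largest of the $\jb{k_j}$. The second largest is at least $K/3$. Place the two highest frequencies in $\ell^2$ and the other two in $\ell^1$. Young's inequality on $\Z/2M\Z$ gives
\begin{equation}\label{eq:young}
\sum_\cV K^{2r}L^j|Z|\lesssim\|U\|_{H^r}^2\|\jb{k}^jz\|_{\ell^1}\|z\|_{\ell^1},\qquad 0\le r\le s,\quad j\in\{0,1\}.
\end{equation}

\emph{The case $s<1$.} From $|k|^{2s}=c_s\int_\R(1-\cos ky)|y|^{-1-2s}dy$ and Cauchy--Schwarz,
\[
|Dq|\le c_s\int_\R|1-e^{i\alpha y}|\,|1-e^{i\beta y}|\,\frac{dy}{|y|^{1+2s}}\le2|\alpha\beta|^s.
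\]
Here $|\theta|\le\Lambda\pi$, so $\cos\theta\gtrsim1$. With $w_k=\jb{k}^{s-1}$, \eqref{eq:factor} yields
\[
|m|\lesssim w_\alpha w_\beta,\qquad |\mathcal R|=|Dq|\,\Bigl|\frac{\cos(\theta-ha)}{\cos\theta}-1\Bigr|\lesssim hK^{2s}.
\]
By Cauchy--Schwarz, $\|z\|_{\ell^1}^2\lesssim h^{s-1}\|U\|_{H^{s/2}}^2\lesssim h^{s-1}Y$. So \eqref{eq:young} bounds the third sum by $O(h^sY^3)$.

In the first two sums, bound one factor of each product in $\ell^\infty$, choosing $F$ when it is present. We have $\|z\|_{\ell^\infty}\lesssim1$ and $\|F\|_{\ell^\infty}\lesssim b$. Whichever factor is removed, \eqref{eq:pairs} and the inequalities of H\"older and Young bound what remains by a constant times
\[
\sum_k|z_k|\,(w*|z|)_k^2\le\|z\|_{\ell^r}\|w*|z|\|_{\ell^{2r'}}^2\le\|w\|_{\ell^{2r'/3}}^2\|z\|_{\ell^r}^3,
\qquad \frac1{r'}=1-\frac1r=\frac{3(1-s)}5.
\]
The norm of $w$ is finite because $(1-s)\frac{2r'}3=\frac{10}9>1$. Since $\frac1r-\frac12=\frac{6s-1}{10}<\frac s2$, we have $\|z\|_{\ell^r}^3\lesssim\|U\|_{H^{s/2}}^3\lesssim Y^{3/2}$, as required.

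\emph{The case $s\ge1$.} The function $q(k)=|\frac2h\sin\frac{hk}2|^{2s}$ is $C^2$ on $\R$, with $|q''(k)|\lesssim|k|^{2s-2}$. As $|\alpha|,|\beta|\le2K$, it follows that $|Dq|\lesssim|\alpha\beta|K^{2s-2}$, and hence $|m|\lesssim K^{2s-2}$. Moreover $\|z\|_{\ell^1}^2\lesssim\|U\|_{L^2}\|U\|_{H^1}\lesssim\|U\|_{H^1}$. By \eqref{eq:young}, the first sum is at most a constant times
\[
\|U\|_{H^{s-1}}^2\|U\|_{H^1}\lesssim Y^{2-1/s}.
\]
Young's inequality also gives $\|F\|_{\ell^1}\le\|z\|_{\ell^1}^3$ and $\|\jb{k}^{s-1}F\|_{\ell^2}\lesssim\|z\|_{\ell^1}^2\|U\|_{H^{s-1}}$. Replacing one $z$ by $F$ in the preceding estimate therefore costs a factor $\|z\|_{\ell^1}^2\lesssim\|U\|_{H^1}$. This bounds the second sum for $s>1$. For $s=1$ that sum vanishes, because $m=1$ and each of the four products in $Z^\sharp$ sums to $\pm i\|F\|_{\ell^2}^2$.

For $s>1$ we have $\mathcal R=(\cos\theta\cos(\theta-ha)-1)Dq$, and the bracket is at most $\sin^2\theta+h|a|_\infty\lesssim h\jb{\sigma}$ in modulus. For $s=1$ we have $|\mathcal R|\lesssim h|\alpha\beta|$ by \eqref{eq:factor}. Each of $|\alpha|,|\beta|,|\sigma|$ is at most $2K$. One of them is at most $2L$, since every pair of frequencies, in particular the lowest pair, occurs in \eqref{eq:pairs}. Hence
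\[
|\mathcal R|\lesssim h\jb{\sigma}|\alpha\beta|K^{2s-2}\lesssim hK^{2s}L.
\]
Finally $\|\jb{k}z\|_{\ell^1}\lesssim h^{-1/2}\|U\|_{H^1}$, so \eqref{eq:young} bounds the third sum by $O(h^{1/2}Y^4)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:growth}}

\begin{proof}
Let $T\ge1$. We have $\int_0^Tb\,dt\lesssim T^{\kappa'}$ for some $\kappa'=\kappa'(s)\ge1$. For $s<1$ this follows from \Cref{prop:strichartz}, and for $s=1$ it is trivial. For $s>1$ it follows from the case $s=1$ of the present proposition, which concerns the same scheme and is proved first.

Let $Y_*(t)=\max_{[0,t]}Y$. By \Cref{lem:multilinear} and \eqref{eq:mass}, $Y^2\lesssim|\mathcal E|+Y^{2-\eta}$ and $|\mathcal E(0)|\lesssim1$. Integrating \eqref{eq:energy} gives
\[
Y_*^2\le AY_*^{2-\eta}+Ah^\eta Y_*^4\quad\text{on }[0,T],\qquad\text{where } A=CT^{\kappa'}\ge Y(0).
\]
Put $A_1=(3A)^{1/\eta}>Y(0)$. If $3AA_1^2h^\eta\le1$, then $Y_*=A_1$ would imply $A_1^2\le\frac23A_1^2$, so $Y_*<A_1$ on $[0,T]$ by continuity. Otherwise \eqref{eq:mass} gives $Y\lesssim h^{-s}\le(3AA_1^2)^{s/\eta}$. Both bounds are constant multiples of powers of $T$ with exponents depending only on $s$.
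\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $T\ge1$. By \Cref{prop:growth} there is $B=CT^\kappa\ge1$, independent of $h$, such that $\|U\|_{H^s}\le B$ on $[0,T]$. Let $n=\max\{0,\lceil s\rceil-4\}$. Then $\min\{s,3\}\le s-n\le4$, so
\begin{equation}\label{eq:n}
\gamma_{s,n}=\frac{s-n}2>0,\qquad \gamma_{s,\rho}\le2\gamma_{s,n}\quad\text{for }0\le\rho<s.
\end{equation}

\subsection{Consistency over one step}

\begin{proposition}\label{prop:step}
There is a constant $c\in(0,1]$ such that, if $I=[t_0,t_1]\subseteq[0,T]$ and $|I|\le cB^{-2}$, then
\[
\|U(t_1)-\Phi_a(t_1,t_0)U(t_0)\|_{H^\rho}\lesssim Bh^{\gamma_{s,\rho}},\qquad0\le\rho\le n.
\]
\end{proposition}

\begin{proof}
\emph{The case $s\ge1$.} We compare Duhamel formulas, as in \cite{HY}. Recall that $\|fg\|_{H^\rho}\lesssim\|f\|_{H^s}\|g\|_{H^\rho}$ for $0\le\rho\le s$, by interpolation between the endpoints. For small $c$, Duhamel's formula and continuity show that $v(t)=\Phi_a(t,t_0)U(t_0)$ satisfies $\|v\|_{H^s}\le2B$ on $I$. By \eqref{eq:symbol}, for $t,\tau\in I$ the multiplier of $(S_h-S)(t,\tau)$ is $O(\min\{1,h^2\jb{k}^4\})=O(h^{\gamma_{s,\rho}}\jb{k}^{s-\rho})$. With propagators under the integral evaluated at $(t,\tau)$,
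\[
(U-v)(t)=(S_h-S)(t,t_0)U(t_0)-i\int_{t_0}^t\Bigl[S_h(\mathcal I_h-1)\cN(U)+(S_h-S)\cN(U)+S\bigl(\cN(U)-\cN(v)\bigr)\Bigr]d\tau.
\]
Using \Cref{lem:approx} for $\mathcal I_h-1$, we obtain
\[
\|U-v\|_{L^\infty H^\rho}\lesssim(B+|I|B^3)h^{\gamma_{s,\rho}}+|I|B^2\|U-v\|_{L^\infty H^\rho}.
\]
The last term is absorbed when $c$ is small.

\emph{The case $s<1$.} Here $\rho=n=0$. We regularize the datum in the manner of \cite{BS}. Let $g$ be the part of $U(t_0)$ with frequencies $|k|\le h^{-1/2}$, so that $\|U(t_0)-g\|_{L^2}+h^2\|g\|_{H^4}\lesssim Bh^{s/2}$. By \Cref{thm:wp} and \eqref{eq:mass}, $v(t)=\Phi_a(t,t_0)g$ satisfies
\[
\|v\|_{L^4}\lesssim1,\qquad h^2\|v\|_{L^\infty H^4}+\|v(t_1)-\Phi_a(t_1,t_0)U(t_0)\|_{L^2}\lesssim Bh^{s/2}.
\]
In particular $v-P_hv$ is $O(Bh^{s/2})$ in $L^\infty H^1$, and hence in $L^4$. The function $W=U-P_hv$ solves the equation in \Cref{prop:strichartz} with
\[
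W(t_0)=U(t_0)-g,\qquad G_1=\bigl(-\Delta_{h,a}+(\partial_x-ia)^2\bigr)v,\qquad G_2=\cN(U)-\cN(v).
\]
By \eqref{eq:symbol}, $\|G_1\|_{L^1L^2}\lesssim Bh^{s/2}$. Since $U$ and $v$ are bounded in $L^4$, H\"older's inequality gives $\|G_2\|_{L^{4/3}}\lesssim\|U-v\|_{L^4}\lesssim\|W\|_{L^4}+Bh^{s/2}$. Therefore
\[
\|W\|_{L^\infty L^2}+|I|^{-1/8}\|W\|_{L^4}\lesssim Bh^{s/2}+|I|^{1/8}\|W\|_{L^4}.
\]
For small $c$ the last term is absorbed, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Summation of the steps}

\begin{proof}[Proof of \Cref{thm:main}]
Fix $t\ge0$ and take $T=\jb{t}$. Choose $0=t_0<\dots<t_N=t$ with steps at most $cB^{-2}$ and $N\lesssim TB^2$. Put
\[
d_0=U(0)-u_0,\qquad d_j=U(t_j)-\Phi_a(t_j,t_{j-1})U(t_{j-1})\quad(1\le j\le N).
\]
By \Cref{lem:approx} and \Cref{prop:step}, $\|d_j\|_{H^\rho}\lesssim Bh^{\gamma_{s,\rho}}$ for $0\le\rho\le n$. We use the classical telescoping identity known as Lady Windermere's fan:
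\begin{equation}\label{eq:fan}
e_h(t_l)=d_l+\sum_{j<l}\Bigl[\Phi_a(t_l,t_j)U(t_j)-\Phi_a(t_l,t_j)\bigl(U(t_j)-d_j\bigr)\Bigr].
\end{equation}

Let $\epsilon$ be as in \Cref{prop:stability}, and suppose first that
\begin{equation}\label{eq:window}
T^2B^3h^{\gamma_{s,n}}\le c_0,
\end{equation}
where the constant $c_0>0$ is small enough that $\|d_j\|_{H^n}<\epsilon/2$ for all $j$. If $\|e_h(t_j)\|_{H^n}<\epsilon/2$ for all $j<l$, then \Cref{prop:stability} applies to each bracket in \eqref{eq:fan}, and
\begin{equation}\label{eq:final}
\|e_h(t_l)\|_{H^\rho}\lesssim T\sum_{j\le l}\|d_j\|_{H^\rho}\lesssim T^2B^3h^{\gamma_{s,\rho}},\qquad0\le\rho\le n.
\end{equation}
The constants do not depend on $l$ or $c_0$. For small $c_0$, the case $\rho=n$ gives $\|e_h(t_l)\|_{H^n}<\epsilon/2$. By induction, \eqref{eq:final} holds up to $t_N=t$.

With $t$ fixed, \eqref{eq:window} holds for all small $h$. Thus $U(t)\to u(t)$ in $L^2$ as $h\to0$, and Fatou's lemma gives $\|u(t)\|_{H^s}\le B$. Consequently
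\begin{equation}\label{eq:crude}
\|e_h(t)\|_{H^s}\le2B\qquad\text{for every admissible }h\le h_0.
\end{equation}
Since $\gamma_{s,n}=\frac{s-n}2$, interpolation between $H^n$ and $H^s$ extends the bound $\|e_h(t)\|_{H^\rho}\lesssim T^2B^3h^{\gamma_{s,\rho}}$ to $n<\rho<s$ whenever \eqref{eq:window} holds.

If \eqref{eq:window} fails, then \eqref{eq:crude} and \eqref{eq:n} give
\[
\|e_h(t)\|_{H^\rho}\le2B\lesssim B\bigl(T^2B^3h^{\gamma_{s,n}}\bigr)^2\le T^4B^7h^{\gamma_{s,\rho}}.
\]
The theorem follows with $p=4+7\kappa$.
\end{proof}

\section{Conclusion}

The long-time continuum limit follows from three estimates: Lipschitz stability of the NLS flow with a constant linear in time, polynomial Sobolev growth on the lattice, and consistency over one short step. Integrability and the focusing mass restriction enter only through the first. Since the last two hold for either sign and any mass, the argument applies to any bounded family of focusing data in $H^s$ for which the conclusion of \Cref{prop:stability} can be established.

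\end{document}
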